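\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}[conjecture]{Problem}

\title{A short proof that degree-critical graphs have many cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $n$ vertices and $2n-2$ edges is called \emph{degree 3-critical} when each of its proper induced subgraphs has a vertex of degree at most 2. Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao showed that such a graph has at least $\frac{\log n}{3+\log 3}+O(1)$ distinct cycle lengths. We give a short, self-contained proof of this theorem and of its extension to degree $k$-critical graphs. The proof consists of two brief inductions, and it yields the better bound $\frac{\log n-1}{1+\log 3}$. An optional refinement raises this to $\frac12\log n-2$.
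\end{abstract}

\section{Introduction}

Which conditions force a graph to have many different cycle lengths? For dense graphs this question goes back to Bondy's work on pancyclicity~\cite{Bondy}. For sparser graphs, Gy\'arf\'as, Koml\'os, and Szemer\'edi~\cite{GKS} and Sudakov and Verstra\"ete~\cite{SV} gave answers in terms of the average degree and the girth. We consider a family in which both of these parameters are bounded, but the number of cycle lengths still grows with the order of the graph.

Let $k\ge3$. Following Bollob\'as and Brightwell~\cite{BB}, we call a graph on $n\ge k+1$ vertices \emph{degree $k$-critical} if it has $(k-1)n-\binom k2+1$ edges and each of its proper induced subgraphs has minimum degree less than $k$. Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp~\cite{EFGS} conjectured that, for $k=3$, any fixed cycle length appears once $n$ is large. Narins, Pokrovskiy, and Szab\'o~\cite{NPSz} refuted this with examples that avoid the length 23, and proposed counting the lengths instead.\footnote{Logarithms without a subscript are to base 2.}

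\begin{conjecture}[{\cite[Conjecture 6.2]{NPSz}}]\label{conj}
The number of cycle lengths in an $n$-vertex degree 3-critical graph is at least $3\log n+O(1)$.
\end{conjecture}

The right order of magnitude was obtained by Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao~\cite[Theorems 1 and 12]{DKMMZ}. They found $\frac{\log n}{3+\log k}-2$ cycle lengths in every degree $k$-critical graph, and more generally in every \emph{$k$-ordered} graph (see Section~\ref{sec:cycles}). Theirs is the only earlier proof we know of. Our aim is to give a simpler one, which also improves the constant.

\begin{theorem}\label{thm:main}
For $k\ge3$ and $n\ge k+1$, an $n$-vertex degree $k$-critical graph has at least $\frac{\log n-1}{1+\log k}$ distinct cycle lengths.
\end{theorem}

We deduce this from Theorem~\ref{thm:ordered}, which also contains the result of~\cite{DKMMZ} for $k$-ordered graphs.

From~\cite{DKMMZ} we keep the vertex ordering and the overall plan: a long forward path gives a cycle length in each of many dyadic intervals, and a large antichain gives many cycles that run through two trees. In~\cite{DKMMZ}, the first case is handled by building a \emph{vine}, following~\cite{BB,BL}. The second case takes Dilworth's theorem, an algorithm that builds the two trees, two rounds of pruning to put the leaves of each tree at a common depth, and an induction on the pair of trees.

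Our argument sorts the vertices into levels according to the longest forward path that they start, as in Mirsky's theorem~\cite{Mirsky}. If there are $c$ cycle lengths, we show that there are at most $2^{c+1}$ levels, each of size at most $k^c$. For the first bound, the vine is replaced by an induction that adds one edge at a time. The main new point is in the second bound. The longest forward paths out of a level already define an ultrametric on it, and adding an ultrametric to a tree metric does not disturb the usual argument of cutting the tree at its centre. So \emph{any} tree above the level will do, and nothing has to be pruned.

Cutting a tree at its centre to reduce the diameter is also the idea behind the bound on leaf-to-leaf path lengths in~\cite{DKMMZ}. With slightly more care, our version of it reproves that bound and sharpens Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:extra}
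The following statements hold.
\begin{enumerate}
\item[(i)] An $n$-vertex degree 3-critical graph has at least $\frac12\log n-2$ distinct cycle lengths.
\item[(ii)] {\rm(\cite[Theorem 2]{DKMMZ})} In a tree with $\ell$ leaves and maximum degree $\Delta\ge3$, the number of leaf-to-leaf path lengths, counting 0, is at least $\log_{\Delta-1}((\Delta-2)\ell)$.
\end{enumerate}
\end{theorem}

\subsection{Notation}

Graphs are finite and simple, and the length of a path is its number of edges. Given an ordering $x_1,\dots,x_n$ of the vertices and an edge $x_ix_j$ with $i<j$, we call $x_j$ a \emph{forward neighbour} of $x_i$, and $x_i$ a \emph{backward neighbour} of $x_j$. The numbers of forward and backward neighbours of $v$ are $d^+(v)$ and $d^-(v)$. A path is \emph{forward} if each of its steps goes to a forward neighbour.

An \emph{ultrametric} on a set $Y$ is a symmetric function $\rho\ge0$ on pairs of distinct elements such that $\rho(x,y)\le\max\{\rho(x,z),\rho(y,z)\}$ for all distinct $x,y,z\in Y$. We allow $\rho$ to take the value 0. By the values of a function \emph{on $Y$} we always mean its values on pairs of distinct elements of $Y$.

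\subsection{Organization}

Section~\ref{sec:trees} contains the lemma on trees, and Section~\ref{sec:cycles} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp}, which is not needed for that proof, establishes Theorem~\ref{thm:extra}. Section~\ref{sec:end} raises an open problem.

\section{Finding many distances between leaves}\label{sec:trees}

We regard the edges of a tree as segments of length 1, so that every path has a midpoint.

\begin{lemma}\label{lem:tree}
Let $\Delta\ge2$, and let $S$ be a tree with maximum degree at most $\Delta$ and distance function $d$. Let $\rho$ be an ultrametric on a set $Y$ of leaves of $S$. If $D=d+\rho$ takes at most $s$ values on $Y$, then $|Y|\le\Delta^s$.
\end{lemma}

\begin{proof}
We use induction on $s$. The claim is trivial if $|Y|\le1$, and this covers $s=0$. Otherwise choose $u,v\in Y$ as far apart in $S$ as possible, say $d(u,v)=2r$, and let $o$ be the midpoint of the path between them. Then $o\notin Y$. Removing $o$ cuts $S$ into at most $\Delta$ \emph{branches}, with $u$ and $v$ in different ones.

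Fix a branch $B$, and assume without loss of generality that $v\notin B$. Each $x\in Y\cap B$ satisfies $d(x,o)+r=d(x,v)\le2r$, so $d(x,o)\le r$. The path between distinct $x,y\in Y\cap B$ avoids $o$, and hence
\[
d(x,y)<d(x,o)+d(y,o)\le d(x,o)+r=d(x,v).
\]
Likewise $d(x,y)<d(y,v)$. Since $\rho(x,y)\le\max\{\rho(x,v),\rho(y,v)\}$, it follows that
\[
D(x,y)<\max\{D(x,v),D(y,v)\}.
\]
Thus the largest value of $D$ on $Y$ is not taken on $Y\cap B$, and $|Y\cap B|\le\Delta^{s-1}$ by induction. Summing over the branches proves the lemma.
\end{proof}

\section{Cycle lengths in degree $k$-critical graphs}\label{sec:cycles}

We start with the ordering, which is due to~\cite{EFGS} for $k=3$ and appears in general in~\cite[Lemma 11]{DKMMZ}. We include its proof for completeness.

\begin{lemma}\label{lem:order}
Every degree $k$-critical graph $G$ has an ordering $x_1,\dots,x_n$ such that $d^+(x_1)=k$ and, for all $i\ge2$, both $d^+(x_i)=\min\{k-1,n-i\}$ and $d^-(x_i)\ge1$.
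\end{lemma}

\begin{proof}
Let $x_i$ be a vertex of minimum degree in $G-\{x_1,\dots,x_{i-1}\}$. Criticality gives $d^+(x_i)\le\min\{k-1,n-i\}$ for $i\ge2$, and so $d^+(x_1)=\delta(G)\le d^+(x_2)+1\le k$. These upper bounds add up to $k+(k-1)(n-k)+\binom{k-1}2=|E(G)|$, so they are all attained. In particular, for $i\ge2$ we have $d^+(x_i)<k=\delta(G)$, which forces $d^-(x_i)\ge1$.
\end{proof}

Call an ordering $x_1,\dots,x_n$ of a graph \emph{admissible} if
\begin{enumerate}
\item[(1)] $x_{n-1}x_n$ is an edge;
\item[(2)] $d^+(x_i)\ge2$ for all $i\le n-2$; and
\item[(3)] $d^-(x_i)\ge1$ for all $i\ge2$.
\end{enumerate}
The \emph{$k$-ordered graphs} of~\cite{DKMMZ} are the graphs with an admissible ordering in which $d^+(x_i)\le k$ for every $i$.

\begin{theorem}\label{thm:ordered}
Let $\Delta\ge3$. Suppose that $G$ has an admissible ordering $x_1,\dots,x_n$ with $d^+(x_1)\le\Delta$ and $d^+(x_i)\le\Delta-1$ for all $i\ge2$. If $G$ has exactly $c$ distinct cycle lengths, then $n\le2(2\Delta)^c$.
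\end{theorem}

Fix such a graph $G$. The \emph{height} $h(v)$ of a vertex $v$ is the greatest length of a forward path starting at $v$, and a \emph{level} is the set of all vertices of one height. Heights strictly decrease along forward paths. By (1) and (2), the only vertices of height at most 1 are $x_n$ and $x_{n-1}$, of heights 0 and 1. For each $v\ne x_n$, fix a forward neighbour $f(v)$ of height $h(v)-1$.

Our first task is to bound the number of levels. The next lemma does the job of the vine in~\cite[Lemma 13]{DKMMZ}.

\begin{lemma}\label{lem:path}
Any two distinct vertices $u,w$ with $h(u)\ge h(w)$ are joined by a path of length between $h(u)$ and $h(u)+h(w)$ whose internal vertices all have height less than $h(u)$.
\end{lemma}

\begin{proof}
We use induction on $h(u)+h(w)$. If $h(u)\le1$, take the edge $uw=x_{n-1}x_n$. Otherwise $u$ has at least two forward neighbours. Put $u'=f(u)$, unless $f(u)=w$, in which case let $u'$ be another forward neighbour of $u$. In both cases $u'\ne w$, and $M=\max\{h(u'),h(w)\}$ equals $h(u)-1$ or $h(u)$.

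By induction, $u'$ and $w$ are joined by a path of length between $M$ and $h(u')+h(w)$ whose internal vertices have height less than $M$. This path avoids $u$. Since $h(u')<h(u)$, adding the edge $uu'$ gives the required path.
\end{proof}

Next we bound the size of a level.

\begin{lemma}\label{lem:level}
Every level has at most $\Delta^c$ vertices.
\end{lemma}

\begin{proof}
Let $Y$ be the level of height $t$, and assume that $|Y|\ge2$. Using (3), give each vertex other than $x_1$ an arbitrary backward neighbour as its parent. Then $Y$ and its ancestors form a tree $S$ of maximum degree at most $\Delta$. A parent is higher than its child, so the elements of $Y$ are leaves of $S$, and all other vertices of $S$ have height greater than $t$.

For distinct $x,y\in Y$, let $m(x,y)$ be the least $j$ for which the iterates $f^j(x)$ and $f^j(y)$ coincide. It exists because $f^t(x)=f^t(y)=x_n$. Two sequences of iterates that have met stay together, so $m$ is an ultrametric.

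Both $f^j(x)$ and $f^j(y)$ have height $t-j$. Following $f$ from $x$ and from $y$ until they meet therefore gives an $(x,y)$-path of length $2m(x,y)$ whose internal vertices have height less than $t$. Together with the $(x,y)$-path in $S$, it forms a cycle of length $d_S(x,y)+2m(x,y)$. Hence $d_S+2m$ takes at most $c$ values on $Y$, and Lemma~\ref{lem:tree} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $v$ be a vertex of height $t\ge2$. By Lemma~\ref{lem:path}, there is a path from $v$ to $f(v)$ of length between $t$ and $2t-1$. The edge $vf(v)$ closes it into a cycle with length in $(t,2t]$.

If some vertex had height at least $2^{c+1}$, then iterating $f$ would give vertices of heights $t=2,4,\dots,2^{c+1}$, and thus $c+1$ different cycle lengths. So there are at most $2^{c+1}$ levels, and Lemma~\ref{lem:level} gives $n\le2^{c+1}\Delta^c$.
\end{proof}

By Lemma~\ref{lem:order}, a degree $k$-critical graph satisfies the hypothesis of Theorem~\ref{thm:ordered} with $\Delta=k$. This proves Theorem~\ref{thm:main}. A $k$-ordered graph satisfies it with $\Delta=k+1$, and so has at least
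\[
\frac{\log n-1}{1+\log(k+1)}>\frac{\log n}{3+\log k}-2
\]
cycle lengths. This recovers~\cite[Theorem 12]{DKMMZ} in full.

\section{A sharper count of leaves}\label{sec:sharp}

To prove Theorem~\ref{thm:extra}, we lower the base in Lemma~\ref{lem:tree} from $\Delta$ to $\Delta-1$. We do so by deleting the leaves farthest from the centre, as is done for $\rho=0$ in~\cite{DKMMZ}.

\begin{proposition}\label{prop:sharp}
In the setting of Lemma~\ref{lem:tree} with $\Delta\ge3$, we have $|Y|\le1+\Delta\sum_{j=0}^{s-1}(\Delta-1)^j$. If $\rho=0$, then $|Y|\le\sum_{j=0}^{s}(\Delta-1)^j$.
\end{proposition}

\begin{proof}
We use induction on $s$. Assume that $|Y|\ge2$, and let $u,v,o,r$ be as in the proof of Lemma~\ref{lem:tree}. That proof shows that all of $Y$ lies within distance $r$ of $o$. Let $F$ consist of the elements at distance exactly $r$.

We claim that $|F\cap B|\le(\Delta-1)^{s-1}$ for each branch $B$. Root $S$ at $o$, and let $Z\subseteq F\cap B$ have at least two elements. These all have the same depth, so the midpoint of a longest path between them is the lowest common ancestor of $Z$. At most $\Delta-1$ of the branches at this vertex meet $Z$, since the one containing $o$ does not. Thus, for subsets of $F\cap B$, the induction in Lemma~\ref{lem:tree} runs with $\Delta-1$ in place of $\Delta$. As $D$ takes at most $s-1$ values on $Y\cap B$, the claim follows.

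Now let $x,y\in Y\setminus F$ be distinct. Choose $x',y'\in\{u,v\}$ outside the branches of $x$ and $y$, respectively. Since $d(x,o),d(y,o)<r$, each of $d(x,x')$, $d(y,y')$ and $d(u,v)$ exceeds $d(x,y)$. In the sequence $x,x',y',y$, with $y'$ omitted if it equals $x'$, the ultrametric inequality gives a consecutive pair on which $\rho$ is at least $\rho(x,y)$. On this pair $D$ exceeds $D(x,y)$. So $D$ takes at most $s-1$ values on $Y\setminus F$. As $|F|\le\Delta(\Delta-1)^{s-1}$, the first bound follows by induction.

If $\rho=0$, the largest value $2r$ is attained only by elements of $F$ in different branches. It is then enough to delete $F$ from all branches but one. This removes at most $(\Delta-1)^s$ elements, and the second bound follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
For (i), use Proposition~\ref{prop:sharp} with $\Delta=3$ in the last step of Lemma~\ref{lem:level}. Each of the at most $2^{c+1}$ levels then has fewer than $3\cdot2^c$ vertices, so $n<6\cdot4^c$.

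For (ii), suppose that there are $s+1$ lengths, including 0. The second bound in Proposition~\ref{prop:sharp} gives $(\Delta-2)\ell\le(\Delta-1)^{s+1}-1$.
\end{proof}

\section{Conclusion and an open problem}\label{sec:end}

Our results do not settle Conjecture~\ref{conj}. In the estimate $n<6\cdot4^c$, one factor of $2^c$ comes from the number of levels, where we find only one cycle length in each dyadic interval. It is natural to ask whether this loss is necessary.

\begin{problem}
Let $G$ have an admissible ordering and exactly $c$ distinct cycle lengths. Is the length of every forward path in $G$ bounded by a polynomial in $c$?
\end{problem}

Combined with Proposition~\ref{prop:sharp}, a positive answer would give $\log n-O(\log\log n)$ cycle lengths in every degree 3-critical graph.

\end{document}
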